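\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Circular Flows in Planar Graphs with Small Odd Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Planar Circular Flow Conjecture asserts that edge-connectivity $2k$ forces a
circular $(2+\frac2k)$-flow in a planar graph. For $k=4$ and $k=6$, Cranston and
Li obtained these flows from edge-connectivity $10$ and $16$. Recent theorems of
Jafari and Naserasr give the flow, for every $k$, when all odd cuts have size at
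least $2k+3$. What remains is to handle cuts of size $2k+1$. We allow
arbitrarily many such cuts, under a condition on their position. We prove that
(i) \emph{for even $k$, the conjecture holds whenever two faces together meet
all $(2k+1)$-cuts}, and (ii) \emph{for every $k$, it holds whenever these cuts
form clusters at pairwise distance at least $2k+3$, with the cuts of each
cluster meeting a common face}. For even $k$ the connectivity in both statements
is best possible. We do not prove the whole conjecture. We do show that its
analogue for prescribed boundaries is false: for each $p\ge2$, some
$4p$-edge-connected planar graph is not strongly $\Z_{2p+1}$-connected. The
construction also gives an $8$-edge-connected directed planar graph with no
antisymmetric $\Z_5$-flow, which disproves a conjecture of Esperet, de Joannis
de Verclos, Le, and Thomass\'e.
\end{abstract}

\section{Introduction}
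\subsection{Planar Circular Flow Conjecture}

Given integers $a\ge 2b>0$, an integer flow is a \emph{circular $a/b$-flow} if
its absolute value on every edge lies between $b$ and $a-b$. The existence of
such a flow depends only on the ratio $a/b$. Our subject is the following planar
form of Jaeger's Circular Flow Conjecture~\cite{Jaeger}, as stated in~\cite{CL}.

\begin{conjecture}[Planar Circular Flow Conjecture]\label{conj}
If $G$ is planar and $2k$-edge-connected, then $G$ has a circular
$(2+\frac2k)$-flow.
\end{conjecture}

By duality, the cases $k=1$ and $k=2$ amount to the Four Color Theorem and
Gr\"otzsch's Theorem. The other cases are open. A graph is
\emph{odd-$\ell$-edge-connected} if each of its edge cuts of odd size has at
least $\ell$ edges. Every $2k$-edge-connected graph is
odd-$(2k+1)$-edge-connected, and for even $k$ Zhang~\cite{Zhang} conjectured
that this weaker hypothesis is enough.

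For even $k$, Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ} found the desired
flow in every $3k$-edge-connected graph. For planar graphs, Cranston and
Li~\cite{CL} lowered the required edge-connectivity to $10$ when $k=4$ and to
$16$ when $k=6$. The dual statements were also proved by Dvo\v{r}\'ak and
Postle~\cite{DP} and by Postle and Smith-Roberge~\cite{PS}. See~\cite{CLWW} for
$k=8$, and~\cite{CLSWW} for a stronger conclusion when $k=4$.

These bounds were recently matched or surpassed without using planarity.
Building on a lemma of Alon, Buci\'c, and Davies, Jafari~\cite{Jafari} showed
that edge-connectivity $2k+2$ always suffices. Naserasr then showed that only
the odd cuts matter.

\begin{theorem}[Jafari~\cite{Jafari}, Naserasr~\cite{Naserasr}]\label{thm:JN}
For $\ell\ge3$, every odd-$\ell$-edge-connected graph has a circular $r$-flow
for some $r<2+\frac4{\ell-2}$. In particular, every odd-$(2k+3)$-edge-connected
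graph has a circular $(2+\frac2k)$-flow.
\end{theorem}

Call a cut \emph{small} if it has exactly $2k+1$ edges. Theorem~\ref{thm:JN}
proves Conjecture~\ref{conj} for graphs with no small cut. In nonplanar graphs
small cuts are a real obstacle, since Han, Li, Wu, and Zhang~\cite{HLWZ}
constructed $2k$-edge-connected graphs with no circular $(2+\frac2k)$-flow for
every even $k\ge6$.

Our main theorems reach the conjectured connectivity and place no bound on the
number of small cuts. Instead they restrict where these cuts lie. A cut of a
plane graph \emph{meets} a face if it contains an edge on the boundary of that
face. The \emph{distance} between two cuts is the least distance, in the dual
graph, from a face met by one to a face met by the other.

\begin{theorem}\label{thm:two}
Let $k\ge 2$ be even, and let $G$ be a connected, odd-$(2k+1)$-edge-connected
plane graph. If $G$ has two faces such that every small cut meets at least one
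of them, then $G$ has a circular $(2+\frac2k)$-flow.
\end{theorem}

\begin{theorem}\label{thm:clusters}
Let $k\ge1$ and $s\in\{1,2\}$, where $k$ is even if $s=2$. Let $G$ be a
connected, odd-$(2k+1)$-edge-connected plane graph. Suppose that the small cuts
of $G$ can be partitioned into clusters so that
\begin{enumerate}
\item[(i)] for each cluster there is a set of at most $s$ faces such that every
cut in the cluster meets one of them, and
\item[(ii)] cuts in different clusters are at distance at least $s(2k+3)$.
\end{enumerate}
Then $G$ has a circular $(2+\frac2k)$-flow.
\end{theorem}

Theorem~\ref{thm:two} is the case of a single cluster. The case of no clusters
is the second statement of Theorem~\ref{thm:JN} for planar graphs, which
includes both main theorems of~\cite{CL}. For the graphs that we cover,
edge-connectivity $8$ gives a circular $5/2$-flow and edge-connectivity $12$
gives a circular $7/3$-flow. For even $k$, edge-connectivity $2k-1$ does not
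suffice, even when a single face meets every odd cut of size at most $2k+1$; see
Section~\ref{sec:dual}.

The proofs in~\cite{CL,CLSWW,Jafari} also yield strong $\Z_{2p+1}$-connectivity,
which we define below. Jafari derives this property from $2p+1$ edge-disjoint
spanning trees. A $(4p+1)$-regular graph with more than $4p+2$ vertices has too
few edges to contain these trees. Our next theorem applies to arbitrarily large
graphs of this kind.

\begin{theorem}\label{thm:strong}
Let $p\ge1$, and let $G$ be a $(4p+1)$-edge-connected plane graph with faces
$f_1$ and $f_2$. If at most $4p+1$ cuts of size $4p+1$ meet neither $f_1$ nor
$f_2$, then $G$ is strongly $\Z_{2p+1}$-connected. In particular, this holds if
every vertex lies on $f_1$ or $f_2$.
\end{theorem}

One might hope to prove Conjecture~\ref{conj} for $k=2p$ by showing that all
$4p$-edge-connected planar graphs are strongly $\Z_{2p+1}$-connected. For $p=1$
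this is known to fail~\cite{KPV}. We show that it fails for every $p$.

\begin{theorem}\label{thm:negative}
\leavevmode
\begin{enumerate}
\item[(a)] For each $p\ge2$, some $4p$-edge-connected planar graph is not
strongly $\Z_{2p+1}$-connected.
\item[(b)] Some $8$-edge-connected directed planar graph has no antisymmetric
$\Z_5$-flow.
\end{enumerate}
\end{theorem}

Part (b) disproves a conjecture of Esperet, de Joannis de Verclos, Le, and
Thomass\'e~\cite{EJLT}; see Section~\ref{sec:asf}.

We have not been able to remove the condition on the position of the small cuts,
so Conjecture~\ref{conj} remains open for every $k\ge3$. Section~\ref{sec:dual}
explains where our method stops.

\subsection{Circular Flows and Fractional Orientations}

Our graphs are finite and loopless, and parallel edges are allowed. For a
nonempty set $X\subsetneq V(G)$, the \emph{cut} $[X,X^c]$ consists of the edges
with exactly one end in $X$, and $d(X)$ is its size. For a function $w$ on
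$E(G)$, let $d_w(X)$ be the sum of $w$ over $[X,X^c]$. For a function $x$ on
$V(G)$, let $x(X)=\sum_{v\in X}x(v)$.

In a connected graph, $[X,X^c]$ is a \emph{bond} if $G[X]$ and $G[X^c]$ are both
connected. Every cut is a disjoint union of bonds, so every odd cut contains an
odd bond. If $G$ is a connected plane graph, then its bonds are the edge sets of
the cycles of the dual $G^*$. We use the same name for an edge and its dual.

We fix a reference orientation of $G$. For a function $\varphi$ on $E(G)$, let
$\partial\varphi(v)$ be the sum of $\varphi$ over the edges leaving $v$, minus
its sum over the edges entering $v$. So $\varphi$ is a flow when
$\partial\varphi=0$. Let $q$ be odd. A \emph{$\Z_q$-boundary} is a function
$\beta:V(G)\to\Z_q$ with sum $0$. The graph $G$ is \emph{strongly
$\Z_q$-connected} if for every $\Z_q$-boundary $\beta$ some
$g:E(G)\to\{-1,1\}$ satisfies $\partial g\equiv\beta\pmod q$. Such a function
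$g$ is simply an orientation of $G$.

We need the results of Naserasr and Jafari in the following weighted form.

\begin{lemma}[\cite{Jafari,Naserasr}]\label{lem:frac}
Let $G$ be a connected graph with at least two vertices, let $w$ assign a
positive rational weight to each edge, and let $q\ge2$ be an integer.
\begin{enumerate}
\item[(i)] Suppose that $d_w(X)\ge2q$ whenever $d(X)$ is odd. Then some
$\varphi:E(G)\to\R$ satisfies $|\varphi(e)|<w(e)$ for all $e$ and
$\partial\varphi(v)\equiv q\,d(v)\pmod{2q}$ for all $v$.
\item[(ii)] Suppose that $\sum_{i=1}^t d_w(P_i)>2q(t-1)$ for every partition
$\{P_1,\dots,P_t\}$ of $V(G)$ with $t\ge2$. Let $\gamma:V(G)\to\Z$ have sum
divisible by $2q$. Then some $\varphi:E(G)\to\R$ satisfies $|\varphi(e)|<w(e)$
for all $e$ and $\partial\varphi(v)\equiv\gamma(v)\pmod{2q}$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a positive integer $N$ such that $Nw$ is integral. Form $G'$ by replacing
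each edge $e$ with $Nw(e)$ parallel copies, oriented as $e$ is. In each part we
obtain a real function $h$ on $E(G')$, and we let $\varphi(e)$ be $2q$ times the
sum of $h$ over the copies of $e$.

(i) Naserasr~\cite[Section~4.3]{Naserasr} proved the following. Let $F$ be a set
of edges in a connected graph, and suppose that every cut containing an odd
number of edges of $F$ has size at least $m\ge2$. Then some $h$ satisfies
$|h(e)|<1/m$ for all $e$ and $\partial h(v)\equiv d_F(v)/2\pmod1$ for all $v$,
where $d_F(v)$ counts the edges of $F$ at $v$. Apply this to $G'$ with $m=2qN$,
letting $F$ contain one copy of each edge of $G$.

(ii) Let $\tau$ be the minimum, over all partitions of $V(G')$ into $t\ge2$
parts, of the number of edges between parts divided by $t-1$. Jafari's theorem,
as stated in~\cite[Section~4.1]{Naserasr}, says that for every real function $b$
on the vertices with integer sum, some $h$ satisfies $|h(e)|\le1/(2\tau)$ for
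all $e$ and $\partial h\equiv b\pmod1$. Our hypothesis gives $\tau>qN$, and we
take $b=\gamma/(2q)$.
\end{proof}

We also use Tutte's conversion of modular flows to integer flows.

\begin{lemma}[Tutte~\cite{Tutte}]\label{lem:tutte}
If $f:E(G)\to\{1,\dots,a-1\}$ satisfies $\partial f\equiv0\pmod a$, then $G$ has
an integer flow $f'$ with $f'(e)\in\{f(e),f(e)-a\}$ for all $e$.
\end{lemma}

\medskip\noindent
{\bf Proof Outline for Main Results.}
With unit weights, a small cut misses the hypothesis of Lemma~\ref{lem:frac} by
exactly $1$. So we raise some weights above $1$, and the resulting function
$\varphi$ may overload those edges. Since $\partial\varphi$ is integral, the
overload can be rounded away as long as its total on each bond is less than $1$,
or less than $2$ when parity helps. Jafari~\cite{Jafari} used this observation
about bonds to bound the density of $3$-flow-critical graphs. We add two
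ingredients. First, a bond of a plane graph contains at most two edges of any
face, so we can raise all the weights around a face, however long it is. Second,
we lower the weights of edges that lie in no small cut. This compensates for a
bond that meets many of the chosen faces.

\section{Circular $(2+\frac2k)$-flows: Proofs of Theorems~\ref{thm:two}
and~\ref{thm:clusters}}

\subsection{Excess Functions}

We deduce Theorems~\ref{thm:two} and~\ref{thm:clusters} from a more technical
statement, which holds for all graphs.

\begin{definition}
Fix $k\ge1$ and a connected graph $G$ with at least two vertices. An
\emph{excess function} assigns to each edge $e$ a rational number $\eps(e)>-1$
so that
\begin{equation}\label{eq:excess}
d(X)+d_\eps(X)\ge2k+2\qquad\text{for every odd bond $[X,X^c]$.}
\end{equation}
Its \emph{load} is the maximum of $d_\eps(X)$ over all bonds $[X,X^c]$, odd or
even.
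\end{definition}

\begin{theorem}\label{thm:excess}
If $G$ has an excess function with load at most $1$, then $G$ has a circular
$(2+\frac2k)$-flow. When $k$ is even, load at most $2$ suffices.
\end{theorem}

The rounding step is the next lemma, which we use again in
Section~\ref{sec:strong}.

\begin{lemma}\label{lem:round}
Let $G$ be connected, and let $x:V(G)\to\Z$ have sum $0$.
\begin{enumerate}
\item[(a)] If $|x(X)|<d(X)+1$ for every bond $[X,X^c]$, then $x=\partial g$ for
some $g:E(G)\to\{-1,0,1\}$.
\item[(b)] If $x(v)\equiv d(v)\pmod2$ for every vertex $v$, and
$|x(X)|<d(X)+2$ for every bond $[X,X^c]$, then $x=\partial g$ for some
$g:E(G)\to\{-1,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $|x(X)|-d(X)$ is an integer, and in (b) it is even. So in both parts
\begin{equation}\label{eq:cut}
|x(X)|\le d(X)
\end{equation}
holds for every bond. We extend \eqref{eq:cut} to all cuts. First let $G[X]$ be
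connected, and let $Y_1,\dots,Y_r$ be the vertex sets of the components of
$G-X$. Each $[Y_j,Y_j^c]$ is a bond, and these bonds partition $[X,X^c]$. Since
$x(X)=-\sum_jx(Y_j)$, we get \eqref{eq:cut}. For a general set $X$, sum over the
components of $G[X]$.

By the integral Max-Flow Min-Cut Theorem, \eqref{eq:cut} gives a function
$g:E(G)\to\{-1,0,1\}$ with $\partial g=x$. This proves (a). In (b), the number
of edges at $v$ with $g(e)\ne0$ has the same parity as $x(v)$, and hence as
$d(v)$. Thus the edges with $g(e)=0$ form a subgraph with all degrees even.
Decompose this subgraph into cycles and send one unit of flow around each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Let $\eps$ be the excess function and $L$ its load. Put $q=k+1$ and $w=1+\eps$.
The weights are positive and every odd cut contains an odd bond, so
\eqref{eq:excess} gives $d_w(X)\ge2q$ whenever $d(X)$ is odd. Take $\varphi$
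from Lemma~\ref{lem:frac}(i), and let $x=\partial\varphi$. Then $x$ is integral
and has sum $0$, and every bond $[X,X^c]$ satisfies
\begin{equation}\label{eq:overload}
|x(X)|\le\sum_{e\in[X,X^c]}|\varphi(e)|<d_w(X)\le d(X)+L.
\end{equation}
If $L\le1$, then Lemma~\ref{lem:round}(a) applies. If $k$ is even, then $q$ is
odd, so $x(v)\equiv q\,d(v)\equiv d(v)\pmod2$, and Lemma~\ref{lem:round}(b)
applies when $L\le2$. In either case $x=\partial g$ for some
$g:E(G)\to\{-1,0,1\}$.

Let $f(e)=q+g(e)$, so that $f(e)\in\{k,k+1,k+2\}$. At a vertex $v$, each of the
two summands of $f$ has boundary congruent to $q\,d(v)$ modulo $2q$. Hence
$\partial f\equiv0\pmod{2q}$. Lemma~\ref{lem:tutte}, with $a=2q=2k+2$, gives an
integer flow with absolute values in $\{k,k+1,k+2\}$. This is a circular
$(2k+2)/k$-flow.
\end{proof}

\subsection{Faces and Clusters}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
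We may assume that $G$ has at least two vertices. By Theorem~\ref{thm:excess},
it is enough to find an excess function with load at most $s$.

Since $G$ has no bridge, $G^*$ has no loop. A small cut contains an odd bond,
and this bond has at least $2k+1$ edges. So each small cut is itself a bond, and
we view it as a cycle of $G^*$. Let $U_i\subseteq V(G^*)$ consist of the
vertices on the cycles of the $i$th cluster. By (i), some set
$H_i\subseteq U_i$ with $|H_i|\le s$ contains a vertex of each of these cycles.
By (ii), the sets $U_i$ are pairwise at distance at least $s(2k+3)$ in $G^*$.
Let $U=\bigcup_iU_i$ and $H=\bigcup_iH_i$. Call an edge \emph{free} if it lies
in no small cut, and define
\[
\eps(e)=
\begin{cases}
-\dfrac1{2k+3}&\text{if $e$ is free,}\\[8pt]
\dfrac j2&\text{if $e$ is not free and has exactly $j$ ends in $H$ as an edge
of $G^*$.}
\end{cases}
\]

\begin{claim}\label{cl:excess}
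$\eps$ is an excess function.
\end{claim}

A small cut has no free edge, and as a cycle of $G^*$ it has two edges at some
vertex of $H$. So it satisfies $d_\eps(X)\ge1$, which gives \eqref{eq:excess}.
Every other odd bond has at least $2k+3$ edges, and each edge satisfies
$1+\eps(e)\ge\frac{2k+2}{2k+3}$. This again gives \eqref{eq:excess}.

\begin{claim}\label{cl:load}
The load of $\eps$ is at most $s$.
\end{claim}

Let $C$ be a cycle of $G^*$, and suppose that it intersects exactly $r$ of the
sets $U_i$. Each vertex of $V(C)\cap H$ is incident with two edges of $C$. So
the positive values of $\eps$ on $C$ sum to at most $|V(C)\cap H|\le sr$. If
$r\le1$, then we are done.

Suppose that $r\ge2$. The vertices of $U$ divide $C$ into edge-disjoint paths
with both ends in $U$ and no internal vertex in $U$. Since $C$ must leave each
set $U_i$ that it intersects, at least $r$ of these paths have their ends in
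different sets $U_i$. Each such path has length at least $s(2k+3)>1$. So each of
its edges has an end outside $U$, and is therefore free. Thus the negative
values of $\eps$ on $C$ sum to at most $-sr$, and the total on $C$ is at most
$0$.

Claims~\ref{cl:excess} and~\ref{cl:load} complete the proof.
\end{proof}

\subsection{Odd Cycles and Sharpness}\label{sec:dual}

A $2$-connected plane graph has a homomorphism to the cycle $C_{2p+1}$ exactly
when its dual has a circular $(2+\frac1p)$-flow. Since $C_{2p+1}$ is
vertex-transitive, a graph maps to it as soon as each of its blocks does. So
Theorems~\ref{thm:two} and~\ref{thm:clusters} have the following consequence.

\begin{corollary}
Let $J$ be a planar graph with no odd cycle of length less than $4p+1$. Then $J$
has a homomorphism to $C_{2p+1}$ if either
\begin{enumerate}
\item[(a)] some set of at most two vertices intersects every $(4p+1)$-cycle, or
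\item[(b)] the $(4p+1)$-cycles are pairwise at distance at least $4p+3$.
\end{enumerate}
\end{corollary}

To see that the connectivity is best possible for $k=2p$, we use an example of
DeVos (see~\cite{BKKW}) with a longer rim. Take an odd cycle $R$ of length at
least $4p+3$, and join a new vertex $h$ to each vertex of $R$ by a path of
length $2p-1$. The resulting planar graph has girth $4p-1$, and all its cycles
except $R$ contain $h$. The cycle $C_{2p+1}$ has no closed walk of length
$2p-1$. So under a homomorphism to $C_{2p+1}$ no vertex of $R$ would have the
same image as $h$. But then $R$ would map to a path, which is impossible. Hence
the dual graph is $(2k-1)$-edge-connected and has no circular
$(2+\frac2k)$-flow, although one face meets all of its odd cuts of size at most
$2k+1$.

Theorem~\ref{thm:excess} has a clear limit. Suppose that $G$ is $2$-connected
and $(2k+1)$-regular, with $n$ vertices. Summing \eqref{eq:excess} over the
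vertices shows that every excess function has total at least $n/2$. If some $r$
bonds cover every edge the same number of times, then the load is at least
$n/(2r)$, which is too large once $n>4r$. So the cases that we leave open
require a new way to control long bonds.

\section{Strong $\Z_{2p+1}$-connectivity: Proofs of Theorems~\ref{thm:strong}
and~\ref{thm:negative}}\label{sec:strong}

Throughout this section $q=2p+1$.

\subsection{Two Faces}

We prove a slightly stronger form of Theorem~\ref{thm:strong}, which also allows
some cuts of size $4p$. Fix faces $f_1$ and $f_2$, not necessarily distinct. For
a cut $C$, let $m(C)$ be the number of indices $i\in\{1,2\}$ such that $C$ meets
$f_i$. The \emph{shortfall} of $C$ is $\max\{0,\,4p+2-|C|-m(C)\}$. We count cuts
as sets of edges.

\begin{theorem}\label{thm:shortfall}
Let $G$ be a $4p$-edge-connected plane graph with faces $f_1$ and $f_2$. If the
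shortfalls of all cuts sum to at most $4p+1$, then $G$ is strongly
$\Z_{2p+1}$-connected.
\end{theorem}

\begin{proof}
We may assume that $G$ has at least two vertices. Let $\eps(e)$ be half the
number of indices $i$ such that $e$ lies on $f_i$, and let $w=1+\eps$. Since $G$
has no bridge, each bond contains either $0$ or $2$ edges of each face. Hence
$d_w(X)\le d(X)+2$ for every bond, and $d_w(X)\ge|C|+m(C)$ for every cut
$C=[X,X^c]$.

Let $\{P_1,\dots,P_t\}$ be a partition of $V(G)$. If $t=2$, then
$\sum_id_w(P_i)\ge8p>2q$. If $t\ge3$, then the cuts $[P_i,P_i^c]$ are distinct,
because $G$ is connected. So the bound on the shortfalls gives
\[
\sum_{i=1}^td_w(P_i)\ge2qt-(4p+1)>2q(t-1).
\]

Let $\beta$ be a $\Z_q$-boundary. Since $q$ is odd, we can choose integers
$\gamma(v)$ with $\gamma(v)\equiv\beta(v)\pmod q$ and
$\gamma(v)\equiv d(v)\pmod2$. Their sum is divisible by $2q$. Take $\varphi$
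from Lemma~\ref{lem:frac}(ii), and let $x=\partial\varphi$. As in
\eqref{eq:overload}, every bond satisfies $|x(X)|<d(X)+2$. Now
Lemma~\ref{lem:round}(b) gives $g:E(G)\to\{-1,1\}$ with
$\partial g=x\equiv\beta\pmod q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
In a $(4p+1)$-edge-connected graph, a cut has shortfall $1$ if it has size
$4p+1$ and meets neither face, and has shortfall $0$ otherwise. So the first
statement follows from Theorem~\ref{thm:shortfall}. A cut that does not meet
$f_i$ has all vertices of $f_i$ on the same side. Hence if every vertex lies on
$f_1$ or $f_2$, then at most one cut meets neither face.
\end{proof}

\subsection{A $4p$-edge-connected Construction}

We now prove Theorem~\ref{thm:negative}(a). We work in the dual, where the
following observation applies.

\begin{lemma}\label{lem:dual}
Let $J$ be a $2$-connected plane graph whose dual $G$ is strongly
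$\Z_q$-connected. For every orientation of $J$ and every $a:E(J)\to\Z_q$, some
$c:V(J)\to\Z_q$ satisfies $c(y')-c(y)\in\{a(e),a(e)+1\}$ for every arc $e=yy'$.
\end{lemma}

\begin{proof}
Give $G$ the dual orientation. Choose $g:E(G)\to\{-1,1\}$ with
$\partial g\equiv-\partial(2a+1)\pmod q$. Then $f=a+(1+g)/2$ is a $\Z_q$-flow
with $f(e)\in\{a(e),a(e)+1\}$. By plane duality, there is a function $c$ with
$c(y')-c(y)=f(e)$ for every arc $e=yy'$ of $J$.
\end{proof}

Along a path of length $m$ from $y$ to $y'$, we can choose $a$ so as to confine
$c(y')-c(y)$ to any prescribed $m+1$ consecutive residues. Our aim is to impose
inconsistent conditions of this kind on edge-disjoint paths in a plane graph of
girth at least $4p$. We write $[i,j]$ for the set of residues $\{i,\dots,j\}$.

Fix $p\ge2$. A \emph{half-gadget} has vertices $u,v,z,x_1,x_2,x_3,x_4$, joined
by the internally disjoint paths in the following table. When $p=2$ the last
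path has length $0$, which means that $x_4=z$. In each row, the condition allows
$m+1$ consecutive residues, where $m$ is the length of the path.
\[
\begin{array}{c|c|l}
\text{path}&\text{length}&\text{condition}\\\hline
vx_1&1&c(x_1)-c(v)\in[0,1]\\
ux_1&2p-1&c(x_1)-c(u)\ne1\\
ux_3&1&c(x_3)-c(u)\in[0,1]\\
x_1x_2&p-1&c(x_2)-c(x_1)\in[0,p-1]\\
x_3x_2&p+1&c(x_2)-c(x_3)\notin[0,p-2]\\
x_3x_4&p+1&c(x_4)-c(x_3)\notin[0,p-2]\\
x_2x_4&2p-1&c(x_4)-c(x_2)\ne0\\
zx_4&p-2&c(x_4)-c(z)\in[0,p-2]
\end{array}
\]
The \emph{gadget} $\Gamma$ consists of two half-gadgets that share $u$, $v$, and
$z$, together with a path of length $3$ from $v$ to $z$; see
Figure~\ref{fig:gadget}. Form the plane graph $J_p$ by placing $q$ copies of
$\Gamma$ side by side, identifying all copies of $u$ and all copies of $v$. This
graph is $2$-connected. Let $G_p$ be its dual.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
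 vx/.style={circle,draw,fill=white,inner sep=0.5pt,minimum size=15pt,
 font=\footnotesize},
 lb/.style={font=\scriptsize}]
\node[vx] (u) at (0,3) {$u$};
\node[vx] (v) at (0,-1.7) {$v$};
\node[vx] (z) at (0,0) {$z$};
\node[vx] (a1) at (-6,0) {$x_1$};
\node[vx] (a2) at (-4.2,0) {$x_2$};
\node[vx] (a3) at (-2.9,1.4) {$x_3$};
\node[vx] (a4) at (-1.6,0) {$x_4$};
\node[vx] (b1) at (6,0) {$x_1'$};
\node[vx] (b2) at (4.2,0) {$x_2'$};
\node[vx] (b3) at (2.9,1.4) {$x_3'$};
\node[vx] (b4) at (1.6,0) {$x_4'$};
\draw (v) to[bend left=12] node[lb,below] {$1$} (a1);
\draw (u) to[bend right=25] node[lb,above left] {$2p-1$} (a1);
\draw (u) -- node[lb,below] {$1$} (a3);
\draw (a1) -- node[lb,above] {$p-1$} (a2);
\draw (a3) -- node[lb,left,pos=0.3] {$p+1$} (a2);
\draw (a3) -- node[lb,right,pos=0.3] {$p+1$} (a4);
\draw (a2) -- node[lb,below] {$2p-1$} (a4);
\draw (a4) -- node[lb,below] {$p-2$} (z);
\draw (v) -- node[lb,right] {$3$} (z);
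\draw (v) to[bend right=12] (b1);
\draw (u) to[bend left=25] (b1);
\draw (u) -- (b3);
\draw (b1) -- (b2);
\draw (b3) -- (b2);
\draw (b3) -- (b4);
\draw (b2) -- (b4);
\draw (b4) -- (z);
\end{tikzpicture}
\caption{The gadget $\Gamma$. Each line is a path of the indicated length, and
the right half mirrors the left.}
\label{fig:gadget}
\end{figure}

\begin{claim}\label{cl:girth}
$J_p$ has girth at least $4p$. So $G_p$ is $4p$-edge-connected.
\end{claim}

\begin{proof}
In $\Gamma-\{u,v\}$ the vertex $z$ separates the two halves, and the distances
within a half are
\[
\operatorname{dist}(x_1,x_3)=2p,\qquad
\operatorname{dist}(x_3,z)=2p-1,\qquad
\operatorname{dist}(x_1,z)=4p-4.
\]
So every $u,z$-path that avoids $v$ has length at least
$\min\{1+(2p-1),\,(2p-1)+(4p-4)\}=2p$. Every $v,z$-path that avoids $u$ and
starts with $vx_1$ or $vx_1'$ has length at least $4p-3$. Every $u,v$-path has
length at least $2p$: either it contains $z$, or it stays in one half and has
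length at least $\min\{(2p-1)+1,\,1+2p+1\}$.

Let $C$ be a cycle of $J_p$. If $C$ contains both $u$ and $v$, then its length
is at least $2(2p)$. Otherwise $C$ lies in one copy of $\Gamma$. If $C$ contains
neither $u$ nor $v$, then it is a subdivided triangle, of length
$2(p+1)+(2p-1)=4p+1$. If $C$ contains $u$ but not $v$, then either it stays in
one half and has length at least $(2p-1)+2p+1=4p$, or it consists of two
$u,z$-paths and has length at least $2(2p)$. Finally, if $C$ contains $v$ but
not $u$, then it consists of two $v,z$-paths, and its length is at least
$3+(4p-3)=4p$.
\end{proof}

\begin{claim}\label{cl:half}
If $c$ satisfies the conditions in the table and $c(u)=c(v)=0$, then
$c(z)\notin\{0,1\}$.
\end{claim}

\begin{proof}
The first two conditions give $c(x_1)=0$. The next two give $c(x_3)\in\{0,1\}$
and $c(x_2)\in[0,p-1]$. If $c(x_3)=0$, then $c(x_2)=p-1$ and
$c(x_4)\notin[0,p-2]$. If $c(x_3)=1$, then $c(x_2)=0$ and $c(x_4)\notin[1,p-1]$.
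Since $c(x_4)\ne c(x_2)$, in both cases $c(x_4)\notin[0,p-1]$. The last
condition now excludes $c(z)\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(a)]
On one half of $\Gamma$, impose the conditions in the table. On the other half,
impose them with $c(u)+2$ and $c(v)+2$ in place of $c(u)$ and $c(v)$. On the
remaining path, require $c(z)-c(v)\in[0,3]$. If $c(u)=c(v)=0$, then
Claim~\ref{cl:half} and its translate by $2$ give $c(z)\notin[0,3]$, a
contradiction. All the conditions involve only differences, so they imply
$c(u)\ne c(v)$.

Index the copies of $\Gamma$ in $J_p$ by $i\in\Z_q$. On copy $i$, impose these
conditions with $c(v)+i$ in place of $c(v)$. Together they imply
$c(u)\ne c(v)+i$ for every $i$, which is impossible. By Lemma~\ref{lem:dual},
$G_p$ is not strongly $\Z_q$-connected, and by Claim~\ref{cl:girth} it is
$4p$-edge-connected.
\end{proof}

\subsection{Antisymmetric $\Z_5$-flows}\label{sec:asf}

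A $\Z_5$-flow in a directed graph is \emph{antisymmetric} if it is nowhere zero
and no two arcs have opposite values. Its values then lie in one of $\{1,2\}$,
$\{2,4\}$, $\{3,1\}$, and $\{4,3\}$. So after multiplying by a constant we may
assume that they lie in $\{1,2\}$. Esperet et al.~\cite{EJLT} showed that every
orientation of a strongly $\Z_5$-connected graph has such a flow, and they
conjectured that every $8$-edge-connected directed graph has one.
Edge-connectivity $7$ is not enough, by an example of Ne\v{s}et\v{r}il, Raspaud,
and Sopena~\cite{NRS}. Edge-connectivity $11$ was shown to suffice for planar
graphs in~\cite{CL}. This was lowered to $10$ for planar graphs in~\cite{CLSWW},
and then for all graphs in~\cite{Jafari}. Theorem~\ref{thm:strong} lowers it to
$9$ for plane graphs in which two faces meet all but at most nine of the
$9$-cuts.

\begin{proof}[Proof of Theorem~\ref{thm:negative}(b)]
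The graph $G_2$ is $8$-edge-connected by Claim~\ref{cl:girth}. By duality, it
suffices to orient $J_2$ so that no $c:V(J_2)\to\Z_5$ satisfies
$c(y')-c(y)\in\{1,2\}$ for every arc $yy'$. We may assume that $c(u)=0$.

In $J_2$ we have $x_4=z$. The paths $vx_1$, $ux_3$, and $x_1x_2$ are single
edges, and the remaining paths have length $3$. By orienting a single edge, we
can confine the difference of $c$ across it to $\{1,2\}$ or to $\{3,4\}$, as we
choose. Along a path of length $3$ with $0$, $1$, $2$, or $3$ forward arcs, the
difference cannot be $3$, $1$, $4$, or $2$, respectively. So by orienting such a
path we can forbid any one nonzero difference.

Fix $i,r\in\Z_5$. We first orient a half-gadget so that $c(v)=i$ implies
$c(z)\notin\{r,r+1\}$. Choose $b\in\{1,3\}\setminus\{r\}$, and orient $ux_3$ so
that $c(x_3)\in\{b,b+1\}$. The edge $vx_1$ can confine $c(x_1)$ to
$\{i+1,i+2\}$ or to $\{i+3,i+4\}$, and the path $ux_1$ can exclude any nonzero
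value of $c(x_1)$. So there are at least three values that we can force $c(x_1)$
to take. Choose one such that $a=c(x_1)+1$ differs from $b$ and from $r$. Direct
the edge $x_1x_2$ toward $x_2$, so that $c(x_2)\in\{a,a+1\}$. Since $a$, $b$,
and $r$ are distinct, we can orient the other three paths so that
\[
c(x_2)-c(x_3)\ne a-b,\qquad c(z)-c(x_2)\ne r-a,\qquad c(z)-c(x_3)\ne r-b.
\]
By the first condition, $(c(x_2),c(x_3))$ is $(a+1,b)$ or $(a,b+1)$. In each
case the other two conditions give $c(z)\notin\{r,r+1\}$.

Now consider copy $i$ of $\Gamma$. Orient its halves as above, one with $r=i+2$
and the other with $r=i+4$. Orient the path $vz$ so that $c(z)-c(v)\ne1$. If
$c(v)=i$, then all five values of $c(z)$ are excluded. Doing this for every
$i\in\Z_5$ leaves no value for $c(v)$.
\end{proof}

Combining Theorem~\ref{thm:negative} with~\cite{Jafari}, the least
edge-connectivity that forces a planar graph to be strongly
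$\Z_{2p+1}$-connected is $4p+1$ or $4p+2$. The least edge-connectivity that
forces an antisymmetric $\Z_5$-flow is $9$ or $10$.

\end{document}
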